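\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\r{{\mathfrak r}}
\def\ba{{\mathbf a}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\ev{{\rm even}}
\def\od{{\rm odd}}
\def\AQ{\operatorname{AQ-dim}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\depth{\operatorname{depth}}
\def\cmd{\operatorname{cmd}}
\def\gr{\operatorname{gr}}

\begin{document}
\title[Koszul duality and Quillen's conjecture]
{Koszul duality and Quillen's conjecture\\ on the cotangent complex}
\author{Claude}
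\date{Autonomous unpublished manuscript}

\begin{abstract}
Quillen conjectured that if the Andr\'e-Quillen dimension of a homomorphism
$R \to S$ of noetherian rings is finite, then it is at most 2.
We prove this in characteristic 0, for arbitrary $R$, when $S$ is a reduced
Koszul local ring or the local ring at the vertex of a Stanley-Reisner ring.
We also prove it for graded homomorphisms from a Cohen-Macaulay algebra to a
Koszul algebra. For all $R$ and $S$ of characteristic 0, we show that the
dimension is never an odd number greater than 1. Along the way, we prove that
the center of the Lie algebra Koszul dual to a commutative Koszul algebra
lies in degrees 1 and 2.
\end{abstract}

\maketitle

\section*{Introduction}
We begin with the background and the earlier results.

Let $E$ be an exterior algebra over a field $K$. Aramova-Herzog~\cite{AH} and
R\"omer~\cite{R} measured the growth of minimal resolutions over $E$ by Cartan
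(co)homology. Yanagawa~\cite{Y} showed that the duality they found is local
duality over a polynomial ring, carried over by the BGG correspondence.
This theory rests on a finiteness property: the Cartan complex, an infinite
resolution of $K$, is obtained from $E$ by adjoining {\it finitely many}
variables.

Which quotients $S$ of a commutative local ring $R$ have a resolution of this
kind? The Koszul complex of a regular sequence uses variables of homological
degree 1. The commutative counterpart of the Cartan complex is Tate's
resolution of the residue field of a complete intersection, and it uses
variables of degrees 1 and 2. In characteristic 0, the variables of degree $i$
in a minimal resolution are counted by the Andr\'e-Quillen homology
$D_i(S/R;-)$. For a homomorphism $\varphi : R \to S$, set
$$\AQ \varphi := \sup \{ \, i \mid D_i(S/R;-) \ne 0 \, \}.$$
The following conjecture predicts that a finite construction always stops in
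degree 2.

\medskip

\noindent{\bf Conjecture} (Quillen, \cite[5.6]{Q}) \
{\it Let $\varphi$ be a homomorphism of noetherian rings, essentially of
finite type. If $\AQ \varphi < \infty$, then $\AQ \varphi \leq 2$.}

\medskip

The principal published cases are the following.

\medskip

\noindent{\bf Theorem~A}
(Avramov \cite{Av99}, Avramov-Iyengar \cite{AI}) \
{\it The conjecture holds if $\varphi$ has finite flat dimension, if $R$ or
$S$ is locally a complete intersection, or if $\varphi$ has a section.}

\medskip

The first case was obtained in characteristic 0 by Avramov-Halperin~\cite{AvH},
and it was strengthened by Briggs-Iyengar~\cite{BI}. Homomorphisms with
$\AQ \varphi \leq 2$ are studied in \cite{AHS}.

In this paper, we prove the conjecture for two large classes of singular rings
$S$, with no hypothesis on the flat dimension and no section. A local ring
$(S,\n)$ is {\it Koszul} if $\gr_\n S$ is a Koszul algebra (see \cite{HI,Se}).

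\medskip

\noindent{\bf Theorem~B} \
{\it Let $\varphi : R \to S$ be a local homomorphism of noetherian local
$\QQ$-algebras, essentially of finite type, with $d := \AQ \varphi < \infty$.

{\rm (1)} If $d \geq 2$, then $d$ is even.

{\rm (2)} If $S$ is a reduced Koszul local ring, or the localization of a
Stanley-Reisner ring at its graded maximal ideal, then $d \leq 2$.

{\rm (3)} If $\varphi$ is the localization of a graded homomorphism from a
Cohen-Macaulay positively graded algebra to a Koszul algebra, then $d \leq 2$.}

\medskip

In (1) and (2), the ring $R$ is arbitrary. Part (2) applies to the cone over
any projective variety in a sufficiently ample embedding. We do not prove the
conjecture in full generality. Remark~\ref{left} explains what remains.

As in \cite{Y}, the work is done on the Koszul dual side. The Yoneda algebra of
a local ring $S$ is the enveloping algebra of its homotopy Lie algebra
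$\pi^*(S)$. It is an old question whether $\pi^*(S)$ can have a nonzero central
element of degree greater than 2 (c.f. \cite{Av89}). Central elements of degree
2 do occur, for example when $S$ is a hypersurface; see L\"ofwall~\cite{L}.
We answer the question for Koszul rings.

\medskip

\noindent{\bf Theorem~C} \
{\it If $S$ is a Koszul local $\QQ$-algebra, then the center of $\pi^*(S)$ is
contained in $\pi^1(S) \oplus \pi^2(S)$.}

\medskip

Theorem~C and Theorem~B~(1) both come from Theorem~\ref{key}, which says that
a variable of odd degree $\geq 3$ cannot be adjoined last in a minimal
resolution. To prove it, we invert the cycle killed by this variable, and
construct a residue field of the resulting periodic DG algebra. The
construction is adapted from Mathew~\cite{M}, who treats 2-periodic
$E_\infty$-rings. The additional point is that the residue field has the same
period as the algebra. The remaining parts of Theorem~B follow by computing the
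depth of truncated resolutions. No theorem of \cite{Y} is used in the proofs.

\section{Local case}
Throughout, $(R,\m,K)$ is a noetherian local $\QQ$-algebra. DG algebras are
graded commutative and homologically graded, and they may have components of
negative degree. We write $\partial$ for the differential and $|v|$ for the
degree of $v$. For a DG algebra $B$, the notation $B[X]$ means a DG algebra
obtained by successively adjoining a set $X$ of variables, which are exterior
in odd degrees and polynomial in even degrees. We write $X_i$ for the set of
variables of degree $i$, and define $X_{\leq i}$, $X_\ev$, $X_\od$ similarly.
A complex is {\it bounded} if its homology vanishes in almost all degrees.

Adjoining an odd variable $x$ gives an exact sequence
\begin{equation}\label{odd}
0 \to B \to B[x] \to B[\,|x|\,] \to 0,
\end{equation}
where the last term is a shift of $B$. Its connecting map is multiplication by
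$\partial x$. Adjoining an even variable $y$ gives an exact sequence
\begin{equation}\label{even}
0 \to B \to B[y] \stackrel{\theta}{\longrightarrow} (B[y])[\,|y|\,] \to 0,
\qquad \theta = d/dy.
\end{equation}
Its connecting map sends $1$ to the class of $\partial y$.

We use the following standard facts. See \cite[\S\S2, 6, 7, 10]{Av98},
\cite{Av99} and \cite[\S9]{Q}.

\smallskip

(a) A surjection $\varphi : R \to S$ of local rings has a {\it minimal model}.
This is a quasi-isomorphism $R[X] \to S$, where $X = X_{\geq 1}$, each $X_i$ is
finite, and
$$\partial X \subset \m R[X] + (X)^2.$$
The set $\partial X_1$ minimally generates $\ker \varphi$, and the classes of
$\partial X_{i+1}$ minimally generate $H_i(R[X_{\leq i}])$ for $i \geq 1$.
The cotangent complex of $\varphi$ is a minimal complex of free $S$-modules
with basis $X$. Hence $D_i(S/R;K) = KX_i$, and $\AQ \varphi$ is the supremum of
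the degrees of the variables. We set $\epsilon_i := \# X_i$.

\smallskip

(b) The minimal model $R[V]$ of $R \to K$ satisfies $\partial V \subset \m R[V]$
(Gulliksen, Schoeller). The dual spaces $\pi^i(R)$ of $KV_i = D_i(K/R;K)$ form
a graded Lie algebra $\pi^*(R)$, whose enveloping algebra is $\Ext^*_R(K,K)$.
A surjection $R \to S$ induces a Lie homomorphism $\pi^*(S) \to \pi^*(R)$,
dual to $D_*(K/R;K) \to D_*(K/S;K)$.

\smallskip

(c) If $X = X_{\geq 1}$, then DG $R$-algebra maps from $R[X]$ lift along
surjective quasi-isomorphisms.

\smallskip

A local homomorphism $\varphi$ essentially of finite type factors as
$R \to R' \to S$, where $R'$ is a localized polynomial ring over $R$ and the
second map is surjective. We have $D_i(S/R;-) \cong D_i(S/R';-)$ for
$i \geq 2$. So it suffices to prove Theorem~B for surjections.

We say a complex $C$ of $R$-modules is {\it semiflat} if $C \otimes_R -$
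preserves quasi-isomorphisms. This property is stable under shifts, filtered
colimits, and degreewise split extensions. Hence any DG algebra obtained from
$R$ by adjoining variables and inverting even cycles is semiflat.

\begin{lem}\label{NAK}
Let $C$ be a semiflat complex such that every $H_i(C)$ is a finite $R$-module.
If $C/\m C$ is exact, then so is $C$.
\end{lem}

\begin{proof}
The Koszul complex on generators $a_1, \ldots, a_n$ of $\m$ has homology of
finite length. So it is built from shifts of $K$ by finitely many cones, and
its tensor product with $C$ is exact. Now remove the $a_j$ one at a time, using
Nakayama's lemma.
\end{proof}

The next lemma is a version of an argument in \cite{M}.

\begin{lem}\label{connected}
Assume that $R$ is complete. Let $G$ be a DG $R$-algebra such that every
$H_i(G)$ is a finite $R$-module and $H_0(G)$ is a local ring. Let $a \in G_0$
be a cycle whose class is not a unit, and let $\partial u = a$.
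Then $H_0(G[u])$ is a local ring.
\end{lem}

\begin{proof}
By \eqref{odd}, $H_0(G[u])$ is a finite $R$-algebra containing the local ring
$H_0(G)/(a)$. Since $R$ is complete, it suffices to show that every idempotent
lies in this subring.

Set $G' := G[z,u']$, where $z$ is a cycle of degree 0 and
$\partial u' = a - z$. Then $G \to G'$ is a quasi-isomorphism, $z$ is a
non-zero divisor on $G'$, and $[z] = [a]$. Set $G^{(n)} := G'/z^nG'$.
We have $G^{(1)} = G[u]$.

We claim that idempotents lift along $H_0(G^{(n+1)}) \to H_0(G^{(n)})$. The
kernel $J$ of $G^{(n+1)} \to G^{(n)}$ satisfies $J^2 = 0$. An idempotent class
is represented by the image of some $e \in G^{(n+1)}_0$ such that
$\partial e \in J$ and $e - e^2 - \partial h \in J$ for some $h$. Then
$$\partial(3e^2 - 2e^3) = 6(e-e^2)\,\partial e = 6 \, \partial h \, \partial e
= \partial(6h \, \partial e).$$
So $f := 3e^2 - 2e^3 - 6h\,\partial e$ is a cycle lifting the given class.
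The kernel of the map on $H_0$ has square zero, so $3[f]^2 - 2[f]^3$ is an
idempotent lift. This proves the claim.

Let $\delta_n : H_0(G^{(n)}) \to H_{-1}(G)$ be the connecting map of
$0 \to G' \stackrel{z^n}{\to} G' \to G^{(n)} \to 0$. Its image is killed by
$a^n$. If $e_1 \in H_0(G^{(1)})$ is an idempotent and $e_n \in H_0(G^{(n)})$
lifts it, then $\delta_1(e_1) = a^{n-1} \delta_n(e_n)$. Since $H_{-1}(G)$ is
noetherian, its $a$-power torsion is killed by a fixed power of $a$. Taking
$n \gg 0$, we get $\delta_1(e_1) = 0$. Thus $e_1 \in H_0(G)/(a)$.
\end{proof}

\begin{thm}\label{key}
Let $B = R[X]$ with $X = X_{\geq 1}$ (possibly infinite) and $H_0(B) \ne 0$.
Let $w \in B$ be a cycle of degree $2r > 0$, and let $\partial x = w$.
If $H_i(B[x]) = 0$ for all $i > 0$, then $w \not\in \m B + (X)^2$.
\end{thm}

\begin{proof}
After a flat local base change, we may assume that $R$ is complete and $K$ is
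algebraically closed. Set $S := H_0(B)$, a nonzero quotient of $R$.
By \eqref{odd}, $H(B)$ is the polynomial ring $S[w]$.

Regard $K[T]$ with $|T| = 2r$ as a DG $R$-algebra with zero differential. We
will construct a DG $R$-algebra map $\sigma : B \to K[T]$ with $\sigma(w) = T$.
This proves the theorem. In fact, $\sigma$ kills $\m$ and all variables of
degree less than $2r$, so it kills every element of degree $2r$ in
$\m B + (X)^2$.

Let $\kappa$ be the graded field $K[w,w^{-1}]$.

\smallskip

(I) \ We first adjoin variables to $B[w^{-1}]$ to obtain a DG algebra whose
even homology is $\kappa$.

For a DG algebra $D$ over $B[w^{-1}]$, set
$\widetilde D := D[t]/(t^r - w)$, where $t$ is a cycle of degree 2. Note that
$t$ is a unit and
$$H_0(\widetilde D) = \bigoplus_{i=0}^{r-1} H_{-2i}(D) \, t^i.$$
Say that $D$ is {\it good} if every $H_i(D)$ is a finite $R$-module and
$H_0(\widetilde D)$ is local. The algebra $B[w^{-1}]$ is good, since its
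homology is $S[w,w^{-1}]$.

Let $D$ be good. The residue field of $H_0(\widetilde D)$ is finite over $K$,
hence equal to $K$. Let $\zeta \in R$ be a primitive $r$th root of unity. The
$R$-algebra automorphism $t \mapsto \zeta t$ acts trivially on the residue
field. Therefore the summands $H_{-2i}(D)\,t^i$ with $0 < i < r$ lie in the
maximal ideal. Let $\n(D) \subset H_\ev(D)$ be the ideal spanned by the
homogeneous non-units. A class $c$ of degree $2i$ is a non-unit if and only if
$c\,t^{-i}$ is a non-unit of $H_0(\widetilde D)$. So we have
$$H_\ev(D)/\n(D) = \kappa.$$

Let $a$ be a homogeneous cycle with $[a] \in \n(D)$, and let $\partial u = a$.
Applying Lemma~\ref{connected} to $\widetilde D$ and $a\,t^{-|a|/2}$, we see
that $D[u]$ is good. Moreover $\n(D)$ maps into $\n(D[u])$, since a finite
homomorphism of local rings is local. The ideal $\n(D)$ is finitely generated.
Hence, by adjoining finitely many variables, we get a good algebra in whose
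homology $\n(D)$ maps to zero.

Start with $B[w^{-1}]$, repeat this construction, and take the colimit. On even
homology each transition map factors through $\kappa$. So the even homology of
the colimit is $\kappa$.

\smallskip

(II) \ Next we remove the odd homology. Suppose that $H_\ev(D) = \kappa$. Let
$c$ be an odd cycle with $[c] \ne 0$, and let $\partial y = c$. We claim that
$H_\ev(D[y]) = \kappa$.

The connecting map of \eqref{even} sends $1$ to $[c] \ne 0$. So
$1 \in H(D[y])$ is nonzero and is not in the image of $\theta$. The operator
$\theta$ on $H_\ev(D[y])$ is $\kappa$-linear and locally nilpotent, and its
kernel is $\kappa$. If a homogeneous class $b$ did not lie in this kernel, then
$\theta^j(b)$ would be a nonzero homogeneous element of $\kappa$ for some
$j \geq 1$. This would put $1$ in the image of $\theta$. The claim follows.

The condition $H_\ev(D) = \kappa$ is preserved by filtered colimits. By
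transfinite induction we can kill all odd classes of $D$, skipping those which
have already become zero. Repeating this countably many times, we obtain a
semiflat DG algebra $D$ over $B[w^{-1}]$ with $H(D) = \kappa$.

\smallskip

(III) \ Finally we construct $\sigma$. A homogeneous cycle $z \in \m D$ is a
boundary. Otherwise $[z]$ is a unit, so $1 = zz' + \partial b$ for some
$z', b \in D$. Then $D/\m D$ is exact, which contradicts Lemma~\ref{NAK}.

Let $R[V]$ be as in (b). Since $\partial V \subset \m R[V]$, the last
observation allows us to extend $R \to D$ to $R[V]$, one variable at a time.
Let $D_{\geq 0} \subset D$ be the DG subalgebra formed by the components of
positive degree and the cycles of degree 0. Sending $T$ to $w$, we get a
quasi-isomorphism $R[V][T] \to D_{\geq 0}$.

For each homogeneous element $b \in D$ of positive degree, adjoin a pair of
variables $e_b$ and $\partial e_b$ to $R[V][T]$, and send $e_b$ to $b$. In
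characteristic 0 this does not change the homology. We obtain a DG $R$-algebra
$P$ and a surjective quasi-isomorphism $P \to D_{\geq 0}$. There is also a DG
$R$-algebra map $P \to K[T]$ which fixes $T$ and kills the other variables.
By (c), the map $B \to D_{\geq 0}$ lifts to $P$, and the lift sends $[w]$ to
$[T]$. The composite $B \to P \to K[T]$ is the required map $\sigma$.
\end{proof}

\begin{rem}
The hypothesis on $H(B[x])$ cannot be weakened to boundedness. For example,
take $R = K$, $B = K[y]$ with $|y| = 2$, and $w = y^2$. Here
$H_0(\widetilde D)$ is not local for $D = B[w^{-1}]$.
\end{rem}

\begin{cor}\label{parity}
Let $\varphi : R \to S$ be a surjection of local rings.
If $2 \leq \AQ \varphi < \infty$, then $\AQ \varphi$ is even.
\end{cor}

\begin{proof}
Suppose that the minimal model has a variable $x$ of maximal degree, and that
this degree is odd and at least 3. No differential involves $x$. So the model
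is of the form $B[x]$, where $B$ is generated by the other variables.
By (a), the cycle $w = \partial x$ contradicts Theorem~\ref{key}.
\end{proof}

This proves Theorem~B~(1). To treat even dimensions, we use the following
condition.

\begin{dfn}
We say a local ring $S$ has {\it low center} if the center of $\pi^*(S)$ is
contained in $\pi^1(S) \oplus \pi^2(S)$.
\end{dfn}

Let $C$ be a bounded complex of $R$-modules with nonzero finite homology, and
let $\ba = a_1, \ldots, a_n$ generate $\m$. Recall that the depth of $C$ is
given by Koszul homology:
$$\depth C = n - \sup \{ \, i \mid H_i(\ba;C) \ne 0 \, \}.$$
For a module, this is the usual depth. If $H_s(C)$ is the highest nonzero
homology module and $\m$ is one of its associated primes, then
$H_{n+s}(\ba;C)$ is the socle of $H_s(C)$, and so $\depth C = -s$.

\begin{prop}\label{depth}
Let $\varphi : R \to S$ be a surjection of local rings with
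$\AQ \varphi < \infty$, and $R[X]$ its minimal model. Assume that $S$ has low
center, or that $\AQ \varphi \leq 4$. Then $R[X_{\leq j}]$ is bounded for every
$j$. For every even $j \geq 0$ and every prime $\p \supset \ker \varphi$, we
have
\begin{equation}\label{depth formula}
\depth R[X_{\leq j}]_\p = \depth S_\p -
\sum_{q > j, \ q \ {\rm odd}} q \, (\epsilon_{q+1} - \epsilon_q).
\end{equation}
\end{prop}

\begin{proof}
(I) \ We show that $\partial x$ lies in the ideal $(\m, X_\od)$ for every odd
variable $x$. If $|x| \leq 3$, this follows from (a). So we may assume that $S$
has low center.

Consider the Jacobi-Zariski sequence
$$D_{i+1}(K/R;K) \to D_{i+1}(K/S;K) \to D_i(S/R;K)
\stackrel{\lambda_i}{\longrightarrow} D_i(K/R;K).$$
Let $\r$ be the kernel of $\pi^*(S) \to \pi^*(R)$. Then $\r^{i+1}$ is dual to
$\ker \lambda_i$, so $\r$ is a finite dimensional ideal. Its highest nonzero
component is central. Hence $\r^{\geq 3} = 0$, and $\lambda_i$ is injective for
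all $i \geq 2$.

Lift $R[X] \to S \to K$ to a DG $R$-algebra map $R[X] \to R[V]$. Its linear
part is $\lambda$. By (b), the quotient $R[V]/(\m, V_\od) = K[V_\ev]$ is a DG
algebra with zero differential. The composite $R[X] \to K[V_\ev]$ kills $\m$
and $X_\od$, so it induces a homomorphism of polynomial rings
$$\tau : R[X]/(\m, X_\od) = K[X_\ev] \to K[V_\ev].$$
The linear parts of the elements $\tau(y)$, $y \in X_\ev$, are linearly
independent. Looking at terms of lowest order, we see that $\tau$ is injective.
Since the composite kills $\partial x$, we get $\partial x \in (\m, X_\od)$.

\smallskip

(II) \ Order the finite set $X$ by nondecreasing degree. We show by descending
induction that every initial segment generates a bounded DG algebra. This is
true for $R[X] \simeq S$. Let $B \subset B[v]$ be two consecutive algebras, and
assume that $B[v]$ is bounded.

If $|v|$ is even, then $B$ is bounded by \eqref{even}. If $|v| = 1$, then $B$
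is a Koszul complex. So let $|v| \geq 3$ be odd, and set $w := \partial v$.
By \eqref{odd}, multiplication by $w$ is bijective on $H(B)$ in all large
degrees. Hence each $H_i(B[w^{-1}])$ is a finite $R$-module, and it equals
$H_i(B)$ for $i \gg 0$. By (I), $w$ is nilpotent in $B/\m B$, so
$B[w^{-1}] \otimes_R K = 0$. Lemma~\ref{NAK} shows that $B[w^{-1}]$ is exact.
Thus $B$ is bounded.

\smallskip

(III) \ Let $\ba$ generate $\p R_\p$. For the algebras $B$ of (II), let $s(B)$
be the highest degree in which $H(\ba;B_\p)$ is nonzero.

If $v$ is odd, then $\partial v$ kills $H_{s(B)}(\ba;B_\p)$. This holds for
degree reasons when $|v| \geq 3$, and because $\partial v \in \p$ when
$|v| = 1$. So \eqref{odd} gives $s(B[v]) = s(B) + |v|$.
If $v$ is even, then \eqref{even} gives $s(B) = s(B[v]) + |v| - 1$.
Summing over the variables of degree greater than $j$, we obtain
\eqref{depth formula}.
\end{proof}

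For $\AQ \varphi \leq 2$ and $j = 0$, the equality \eqref{depth formula} is the
depth formula of \cite{AHS}. It is also an analogue of the formula for the
formal dimension of an elliptic space in rational homotopy theory.

\begin{thm}\label{constant}
Let $\varphi : R \to S$ be a surjection of local rings with
$3 \leq d := \AQ \varphi < \infty$. Assume that $S$ has low center, or that
$d \leq 4$. Then we have the following.

{\rm (1)} $\epsilon_d > \epsilon_{d-1}$.

{\rm (2)} $D_d(S/R;K(\q)) \ne 0$ for every prime $\q$ of $S$, where $K(\q)$ is
the residue field at $\q$.

{\rm (3)} No localization $S_\q$ is a complete intersection. In particular, $S$
is not reduced.
\end{thm}

\begin{proof}
(1) By Corollary~\ref{parity}, $d$ is even. Set $B := R[X_{\leq d-2}]$.
If $\epsilon_{d-1} \ne 0$, then $H_{d-2}(B) \ne 0$ by (a). Otherwise
$B = R[X_{\leq d-1}]$, and $H_{d-1}(B) \ne 0$. Since $B$ is bounded, it has a
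highest nonzero homology module $H_s(B)$, and $s > 0$. This is a module over
$H_0(B) = S$. For an associated prime $\p$ of $H_s(B)$, the equality
\eqref{depth formula} gives
$$-s = \depth B_\p = \depth S_\p - (d-1)(\epsilon_d - \epsilon_{d-1}).$$
Hence $\epsilon_d - \epsilon_{d-1} > 0$.

(2) By (a), $D_d(S/R;K(\q))$ is the kernel of a linear map
$K(\q)^{\epsilon_d} \to K(\q)^{\epsilon_{d-1}}$. It is nonzero by (1).

(3) Suppose that $S_\q$ is a complete intersection. Set
$\p := \varphi^{-1}(\q)$ and $K' := K(\q)$. We have $D_i(K'/S_\q;K') = 0$ for
$i \geq 3$. So the Jacobi-Zariski sequence gives
$$D_i(S/R;K') \cong D_i(K'/R_\p;K') \qquad \text{for $i \geq 3$}.$$
Thus $R_\p$ has only finitely many nonzero deviations, and it is a complete
intersection by Gulliksen's theorem~\cite{G}. But then the right side vanishes
for all $i \geq 3$, which contradicts (2). Finally, the localization of a
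reduced ring at a minimal prime is a field.
\end{proof}

In particular, for an arbitrary reduced $S$, the dimension $\AQ \varphi$ is
never 3, 4 or 5.

\section{Koszul case}
In this section, we prove Theorem~C and deduce the statements of Theorem~B on
Koszul rings. For a positively graded $K$-algebra, $\pi^*$ and depth refer to
the localization at the graded maximal ideal.

\begin{thm}\label{center}
A Koszul local $\QQ$-algebra $S$ has low center.
\end{thm}

\begin{proof}
(I) \ We reduce to the graded case. Let $A$ be the associated graded ring of
$S$, and $K$ the residue field. The linear part of the minimal free resolution
of $K$ over $S$ is the minimal free resolution of $K$ over $A$ (see \cite{HI}).
This linear part records the Yoneda multiplication by $\Ext^1$. Hence
$\Ext^*_S(K,K)$ and $\Ext^*_A(K,K)$ are isomorphic as modules over the tensor
algebra on $\Ext^1$, by an isomorphism preserving 1. The second module is
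generated by 1, since $A$ is Koszul. So the two Yoneda algebras are the same
quotient of the tensor algebra. By the Poincar\'e-Birkhoff-Witt theorem, in
each of them $\pi^*$ is the Lie subalgebra generated by $\Ext^1$. Therefore
$\pi^*(S) \cong \pi^*(A) =: L$.

Let $Q = K[Y_0]$ be the polynomial ring on a basis $Y_0$ of $A_1$, and let
$Q[Y_{\geq 1}] \to A$ be a graded minimal model. The set $Y_{i-1}$ is a basis
of the dual of $L^i$, and the quadratic part of the differential is dual to the
bracket of $L$ (\cite[\S10.2]{Av98}). Since $A$ is Koszul, the variables in
$Y_{i-1}$ have internal degree $i$. A monomial of internal degree $i$ and
homological degree $i-2$ has exactly two factors. So the differential is
quadratic, and $K[Y]$ is the Chevalley-Eilenberg cochain algebra of $L$. We are
free to take for $Y$ the dual of any homogeneous basis of $L$.

\smallskip

(II) \ Suppose that $0 \ne \alpha \in L$ is central of odd degree $\geq 3$.
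This case is excluded by a standard argument. The cochain algebra of
$L^{\geq 2}$ is $K[Y_{\geq 1}]$, and its homology $\Tor^Q(K,A)$ is finite
dimensional. So $K$ has finite projective dimension over the enveloping algebra
$U(L^{\geq 2})$. Since $[\alpha,\alpha] = 0$, this algebra is free over the
subalgebra $K[\alpha]/(\alpha^2)$. But $K$ has infinite projective dimension
over the latter, a contradiction.

\smallskip

(III) \ Suppose that $0 \ne \xi \in L$ is central of even degree
$2r+2 \geq 4$. Choose a homogeneous basis of $L$ containing $\xi$, and let
$x \in Y_{2r+1}$ be the variable dual to $\xi$. Since $\xi$ is central, no
differential involves $x$. Let $(R,\m)$ be the localization of $Q$ at $(Y_0)$,
and set $X := Y_{\geq 1} \setminus \{x\}$. Then $B := R[X]$ is a DG algebra,
and the homology of $B[x]$ is concentrated in degree 0. The cycle
$w = \partial x$ has degree $2r > 0$. It is quadratic in $Y$, so it lies in
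$\m B + (X)^2$. This contradicts Theorem~\ref{key}.
\end{proof}

Theorems~\ref{constant} and \ref{center} give the following.

\begin{cor}\label{Koszul}
Let $\varphi : R \to S$ be a surjection of local $\QQ$-algebras with
$\AQ \varphi < \infty$. Assume that $S$ is Koszul and that some localization of
$S$ is a complete intersection (for example, $S$ is reduced).
Then $\AQ \varphi \leq 2$.
\end{cor}

In the graded setting we can allow nilpotents, and even artinian $S$.
Set $\cmd R := \dim R - \depth R$.

\begin{thm}\label{graded}
Let $K$ be a field of characteristic 0, and $\varphi : R \to S$ a graded
homomorphism of finitely generated positively graded $K$-algebras with
$R_0 = S_0 = K$. Assume that $S$ has low center (for example, $S$ is Koszul).
If $\AQ \varphi < \infty$ and $\cmd R \leq \cmd S + 1$, then
$\AQ \varphi \leq 2$.
\end{thm}

\begin{proof}
Adjoining polynomial variables to $R$ does not change $\cmd R$, so we may
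assume that $\varphi$ is surjective. Let $R[X]$ be a graded minimal model. It
localizes to a minimal model at the graded maximal ideal. So the conclusions of
Proposition~\ref{depth} and Theorem~\ref{constant} apply to it. Suppose that
$d := \AQ \varphi \geq 3$. For even $j \geq 0$, set
$$e_j := \sum_{q > j, \ q \ {\rm odd}} (\epsilon_{q+1} - \epsilon_q).$$
By Corollary~\ref{parity} and Theorem~\ref{constant}~(1), $d$ is even and
$e_{d-2} > 0$.

Let $\chi_j(z)$ be the alternating sum of the Hilbert series of the modules
$H_i(R[X_{\leq j}])$. Adjoining a variable of internal degree $a$ multiplies
this series by $1-z^a$ if the variable is odd, and divides it by $1-z^a$ if the
variable is even. Hence $\chi_j(z)$ has a pole of order exactly $\dim S - e_j$
at $z=1$, where a pole of negative order means a zero.

For $j = 0$, this says that $\dim R = \dim S - e_0$. For $j \geq 2$, the total
homology of $R[X_{\leq j}]$ is a finite $S$-module by Proposition~\ref{depth}.
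So the order of the pole is at most $\dim S$, that is, $e_j \geq 0$.
On the other hand, \eqref{depth formula} for $j=0$ can be written as
$$\depth R = \depth S - e_0 - 2(e_2 + e_4 + \cdots + e_{d-2}).$$
Therefore $\cmd R - \cmd S = 2(e_2 + e_4 + \cdots + e_{d-2}) \geq 2$,
contrary to the assumption.
\end{proof}

Theorem~B~(3) is the case $\cmd R = 0$.

\section{Squarefree case}
In this section, $K$ is a field of characteristic 0, and $K[\Delta]$ is the
Stanley-Reisner ring of a simplicial complex $\Delta$ with vertex set
$\{1, \ldots, n\}$. This ring need not be Koszul, but the $\ZZ^n$-grading can
be used in place of Theorem~\ref{key}.

We need the following result of Avramov~\cite{Av86} on Golod homomorphisms.
Let $Q \to S$ be a surjection of local rings whose kernel lies in the square of
the maximal ideal, and let $Q[X]$ be its minimal model. Suppose that the fiber
$K \otimes_Q Q[X]$ is quasi-isomorphic to a DG algebra $K \oplus N$ with
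$N^2 = 0$. Then the kernel of $\pi^*(S) \to \pi^*(Q)$ is a free graded Lie
algebra, with $\dim_K \Tor_i^Q(K,S)$ generators in degree $i+1$ for each
$i \geq 1$.

The next result is a direct application of this theorem, and it may be known to
specialists.

\begin{prop}\label{squarefree}
The ring $S = K[\Delta]$ has low center.
\end{prop}

\begin{proof}
The Lie algebra $\pi^*(S)$ and its center are $\ZZ^n$-graded. Suppose that
$\xi \ne 0$ is a homogeneous central element of $\pi^{\geq 3}(S)$. Choose a
vertex $v$ such that $\xi$ has nonzero degree in the variable $x_v$.

Let $S'$ be the Stanley-Reisner ring of the subcomplex induced on the other
vertices, and set $Q := S'[x_v]$. Then $S = Q/x_vJQ$ for a monomial ideal $J$
contained in the graded maximal ideal of $S'$. Since
$\pi^{\geq 2}(Q) = \pi^{\geq 2}(S')$ is concentrated in $x_v$-degree 0, the
element $\xi$ lies in the kernel $F$ of $\pi^*(S) \to \pi^*(Q)$. In particular,
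$J \ne 0$.

Let $Q[X] \to S$ be a $\ZZ^n$-graded minimal model. The map $Q \to S$ is
bijective in $x_v$-degree 0, so every variable in $X$ has positive
$x_v$-degree. For $i \geq 1$, the homology
$$H_i(K \otimes_Q Q[X]) = \Tor_i^Q(K,S) \cong \Tor_{i-1}^{S'}(K,J)$$
is concentrated in $x_v$-degree 1. Hence the projection of $K \otimes_Q Q[X]$
onto its quotient by the elements of $x_v$-degree $\geq 2$ is a
quasi-isomorphism. This quotient has the form $K \oplus N$ with $N^2 = 0$.

So $F$ is a free Lie algebra. It has a generator of degree 2, because
$J \ne 0$. If this is the only generator, then $F$ is concentrated in degree 2.
Otherwise the center of $F$ is zero. Both cases contradict the choice of $\xi$.
\end{proof}

Since $K[\Delta]$ is reduced, Theorem~\ref{constant} gives the following.
Together with Corollary~\ref{Koszul}, it proves Theorem~B~(2).

\begin{cor}
Let $S$ be the localization of $K[\Delta]$ at its graded maximal ideal, and
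$\varphi : R \to S$ a surjection from any noetherian local ring.
If $\AQ \varphi < \infty$, then $\AQ \varphi \leq 2$.
\end{cor}

Note that $R$ and $\varphi$ are not assumed to be graded here.

\begin{rem}\label{left}
Two problems separate these results from the full conjecture in
characteristic 0.

The first is whether every local ring has low center. By
Theorem~\ref{constant}, a positive answer would prove the conjecture for all
reduced rings $S$. The proof of Theorem~\ref{center} does not extend as it
stands. For a general ring, the variable dual to a central element may still
occur in the higher order terms of the differential.

The second is the artinian case. Theorem~\ref{constant}~(2) shows that a
counterexample with low center remains a counterexample after localizing at a
minimal prime of $S$. For artinian $S$, our only means of excluding such an
example is the Hilbert series argument of Theorem~\ref{graded}, and this needs
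a grading.
\end{rem}

\end{document}
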